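\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\let\phi\varphi
\let\epsilon\varepsilon

\title{A short proof of the Bourgain--Brezis--Mironescu homogenization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braides, Mannella and Schiavoni Piazza have computed the $\Gamma$-limit of quadratic Gagliardo energies with a periodic coefficient, when the period tends to $0$ and the fractional exponent tends to $1$ at the same time. It is a convex combination of a homogenized and an averaged Dirichlet integral. We give a short, self-contained proof of their theorem under the same hypotheses. The fractional energy is written as an average of finite-range energies, almost all of which have a range either much smaller or much larger than the period. Both kinds are bounded from below by one pointwise Cauchy--Schwarz inequality, preceded in the second case by Jensen's inequality on pairs of periodicity cells. Fatou's lemma then gives the convex combination.

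\smallskip{\bf Keywords:} homogenization; $\Gamma$-convergence; Bourgain--Brezis--Mironescu formula; Gagliardo seminorm; convolution-type energies.

\smallskip{\bf MSC 2020:} 49J45, 35B27, 35R11
\end{abstract}

\section{Introduction}
This note concerns a fractional energy in which the coefficient oscillates faster and faster while the kernel concentrates on the diagonal. Its limit was identified in \cite{BMS}. Our purpose is to show that the computation becomes elementary if it is carried out one range of interaction at a time.

Each of the two effects is classical when taken alone. By the results of Bourgain, Brezis and Mironescu \cite{BBM} and of Ponce \cite{Ponce}, the squared $H^s(\Omega)$ seminorm multiplied by $1-s$ has $\Gamma$-limit $\frac{\sigma_{d-1}}{2d}\int_\Omega|\nabla u|^2dx$ as $s\to1$, where $\sigma_{d-1}=\mathcal H^{d-1}(\mathbb S^{d-1})$. If $b$ is $1$-periodic and lies between two positive constants, then the integrals $\int_\Omega b(x/\epsilon)|\nabla u|^2dx$ $\Gamma$-converge as $\epsilon\to0$ to
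\[
F_{\rm hom}(u)=\int_\Omega\langle A_{\rm hom}\nabla u,\nabla u\rangle\,dx
\]
(see \cite{BLP,BDF}). Here, with $Y=[0,1)^d$, the symmetric matrix $A_{\rm hom}$ is given by
\begin{equation}\label{cell}
\langle A_{\rm hom}\xi,\xi\rangle=\min\Big\{\int_Y b(y)|\xi+\nabla\phi|^2dy:\ \phi\in H^1_{\rm loc}(\R^d)\ \ 1\hbox{-periodic}\Big\}.
\end{equation}

The two effects meet in the functionals
\begin{equation}\label{Feps}
F_\epsilon(u)=(1-s)\int_\Omega\int_\Omega a\Big(\frac x\epsilon,\frac y\epsilon\Big)\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy,
\end{equation}
which we regard as defined on $L^2(\Omega)$, with value $+\infty$ outside $H^s(\Omega)$. If $s$ tends to $1$ first, the limit depends only on the restriction of $a$ to the diagonal. If $\epsilon$ tends to $0$ first, it depends only on the mean of $a$. Accordingly, from now on we set
\[
b(y)=a(y,y),\qquad \overline a=\int_Y\int_Y a(x,y)\,dx\,dy,
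\]
and $F_{\rm hom}$ refers to this choice of $b$. The joint limit interpolates between the two iterated ones.

\begin{theorem}[Braides, Mannella and Schiavoni Piazza {\cite[Theorem 1.1]{BMS}}]\label{main}
Suppose that $\Omega\subset\R^d$ is a bounded Lipschitz open set, and that $a\in C(\R^d\times\R^d)$ is $1$-periodic in each variable, with $0<\alpha\le a\le\beta$. Let $s=s(\epsilon)\in(0,1)$ satisfy
\[
s\to1\quad\hbox{and}\quad\epsilon^{2(1-s)}\to\lambda\in[0,1]\qquad\hbox{as }\epsilon\to0.
\]
Then the functionals \eqref{Feps} $\Gamma$-converge, in the strong topology of $L^2(\Omega)$, to
\[
G_\lambda(u)=\begin{cases}
\dfrac{\sigma_{d-1}}{2d}\Big((1-\lambda)\,\overline a\,\|\nabla u\|_{L^2(\Omega)}^2+\lambda F_{\rm hom}(u)\Big)&\hbox{if }u\in H^1(\Omega),\\[2mm]
+\infty&\hbox{otherwise.}
\end{cases}
\]
\end{theorem}

Our proof rests on three observations.

The first is that the kernel is a superposition of characteristic functions of balls. Hence $F_\epsilon$ is, up to a constant factor and a negligible term, an average of energies $E_{\epsilon,r}$ in which only points at distance less than $r$ interact. This average is uniform in the variable $t=r^{2(1-s)}\in(0,1)$. For \emph{fixed} $t$ we have $r\ll\epsilon$ if $t<\lambda$, and $\epsilon\ll r\ll1$ if $t>\lambda$. The ranges comparable with $\epsilon$ shrink to the single point $t=\lambda$, so they need no separate analysis. The weights in $G_\lambda$ are the lengths of the intervals $(0,\lambda)$ and $(\lambda,1)$.

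The second is that the slope of the best affine approximation of $u$ in $L^2(B_r(x))$ is the gradient at $x$ of a mollification of $u$. The energy density at range $r$ therefore dominates a squared gradient, pointwise and with the sharp constant. When $r\ll\epsilon$ this reduces the lower bound to the local one.

The third is that $a(x/\epsilon,y/\epsilon)$ has the same mean $\overline a$ on every product of two periodicity cells. By Jensen's inequality, the energy of such a product does not increase if $a$ is replaced by $\overline a$ and $u$ by suitably weighted cell averages. When $r\gg\epsilon$ this removes the oscillations, and the second observation applies again.

For the upper bound, the usual first-order corrector works for all $t\ne\lambda$ at once. The theorems of \cite{BBM,Ponce} are not used. From homogenization theory we need only the local liminf inequality, whose short proof is included.

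\subsection*{Comparison with earlier proofs}
In \cite{BMS} the lower bound at short range is taken from Braides, Brusca and Donati \cite{BBD}, where it is proved by interpolating on Kuhn triangulations and averaging over orthonormal frames. At long range it is obtained by blow-up, De Giorgi's method for changing boundary values, periodization, an estimate of the periodic perturbation, and a quantitative Riemann--Lebesgue lemma. Lemmas \ref{l:gradient} and \ref{l:jensen} below take the place of these steps. The upper bound in \cite{BMS} uses piecewise-affine functions, cut-offs and a partition of $\Omega\times\Omega$ into six regions, none of which is needed here. The theorem is reviewed in \cite{BMPS}, together with its counterpart for $s\to0$.

Fern\'andez Bonder and Salort \cite{FBS} have proved a companion result for anisotropic energies with $p$-growth on $\R^d$. They also avoid blow-up and triangulations, using instead translation estimates uniform in $s$, mollification in bands of scales, and convex duality. As they point out, their result does not cover coefficients oscillating in both variables, so it does not contain Theorem \ref{main}. Our argument, in turn, makes use of the quadratic structure.

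The energies $E_{\epsilon,r}$ are of convolution type in the sense of \cite{AABPT}. Their $\Gamma$-limits for $r\ll\epsilon$ and $r\gg\epsilon$ are known: the statement of Proposition \ref{p:liminf} is a special case of a theorem of Brusca \cite[Theorem 1.1]{Brusca}, which is proved by integral representation and an analysis of nonlocal cell problems. We prove the proposition directly.

Several ideas are borrowed. The description in terms of short and long ranges is that of \cite{BMS}. The measure $2(1-s)r^{1-2s}dr$ on the set of scales appears in \cite{BBD,FBS}, and the plan of comparing the short-range energy with the local energy of an auxiliary function goes back to \cite{BBD}. Mollification is a standard tool for lower bounds of this kind \cite{Brezis,Ponce}, and identity \eqref{slope} is an instance of the known fact that a nonlocal gradient is the gradient of a convolution (see e.g.~\cite{CKS}). What we add is the passage to the limit at fixed $t$, and the use of \eqref{gradient} and \eqref{jensen} to obtain both sharp lower bounds.

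\subsection*{Plan of the paper}
Section \ref{s:prelim} recalls the local liminf inequality and proves four short lemmas. The two halves of Theorem \ref{main} are proved in Sections \ref{s:liminf} and \ref{s:limsup}.

\section{Notation and preliminary results}\label{s:prelim}
Limits are taken along an arbitrary sequence $\epsilon\to0$ in $(0,1)$. We write $B_r(x)$ for the open ball with centre $x$ and radius $r$, and $B=B_1(0)$. By symmetry and polar coordinates,
\begin{equation}\label{kappa}
\int_B\langle\xi,z\rangle^2dz=\kappa|\xi|^2\quad\hbox{for all }\xi\in\R^d,\qquad\hbox{where }\kappa=\frac{\sigma_{d-1}}{d(d+2)}.
\end{equation}
Replacing $a(x,y)$ by $\frac12(a(x,y)+a(y,x))$ changes none of $F_\epsilon$, $b$ and $\overline a$. We therefore \emph{assume that $a$ is symmetric}. Since $a$ is uniformly continuous and $b\ge\alpha$, whenever $r=r(\epsilon)$ satisfies $r/\epsilon\to0$ we have
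\begin{equation}\label{freeze}
a\Big(\frac x\epsilon,\frac y\epsilon\Big)=(1+o(1))\,b\Big(\frac x\epsilon\Big)\qquad\hbox{uniformly for }|x-y|<r.
\end{equation}

\subsection{Homogenization of local integrals}
Let $\chi_i$ be a minimizer in \eqref{cell} for $\xi=e_i$, and let $P(y)$ be the matrix with columns $e_i+\nabla\chi_i(y)$. The Euler--Lagrange equation says that the columns of $bP$ are divergence free in $\R^d$. By linearity $\sum_i\xi_i\chi_i$ is a minimizer for $\xi$, and
\begin{equation}\label{correctors}
A_{\rm hom}=\int_Y bP^TP\,dy=\int_Y bP\,dy,
\end{equation}
where the second equality comes from testing the equation with the functions $\chi_j$. Note also that $A_{\rm hom}\ge\alpha\,{\rm Id}$, by \eqref{cell} and Jensen's inequality.

The following inequality is classical (see \cite[Theorem 14.7]{BDF}). We recall its proof by oscillating test functions, a method due to Murat and Tartar \cite{MT}.

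\begin{theorem}\label{t:local}
Let $U\subset\R^d$ be bounded and open, and let $v_\epsilon\in H^1(U)$ converge to $u$ in $L^2(U)$. If $L=\liminf_{\epsilon\to0}\int_Ub(x/\epsilon)|\nabla v_\epsilon|^2dx$ is finite, then $u\in H^1(U)$ and $\int_U\langle A_{\rm hom}\nabla u,\nabla u\rangle\,dx\le L$.
\end{theorem}

\begin{proof}
A subsequence is bounded in $H^1(U)$, so that $u\in H^1(U)$. Write $b_\epsilon=b(\cdot/\epsilon)$ and $P_\epsilon=P(\cdot/\epsilon)$, and let $\Phi\in C_c^\infty(U;\R^d)$. Expanding $b_\epsilon|\nabla v_\epsilon-P_\epsilon\Phi|^2\ge0$ and integrating the mixed term by parts, we get
\[
\int_Ub_\epsilon|\nabla v_\epsilon|^2dx\ge-2\sum_{i=1}^d\int_Uv_\epsilon\langle b_\epsilon P_\epsilon e_i,\nabla\Phi_i\rangle\,dx-\int_Ub_\epsilon|P_\epsilon\Phi|^2dx.
\]
Rescaled periodic functions converge weakly to their means. By \eqref{correctors}, the right-hand side thus tends to $\int_U\big(2\langle A_{\rm hom}\Phi,\nabla u\rangle-\langle A_{\rm hom}\Phi,\Phi\rangle\big)dx$. Now let $\Phi\to\nabla u$ in $L^2(U;\R^d)$.
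\end{proof}

\subsection{Double integrals with finite range}
For $r>0$ and $u\in L^2(\Omega)$ we set
\[
E_{\epsilon,r}(u)=\frac1{\kappa r^{d+2}}\int_\Omega\int_{\Omega\cap B_r(x)}a\Big(\frac x\epsilon,\frac y\epsilon\Big)|u(y)-u(x)|^2dy\,dx.
\]

\begin{lemma}[Superposition of ranges]\label{l:ranges}
Let $r_\epsilon(t)=t^{\frac1{2(1-s)}}$ and $c_\epsilon=\frac\kappa2(d+2s)$. For every $u\in L^2(\Omega)$,
\begin{equation}\label{superposition}
F_\epsilon(u)=c_\epsilon\int_0^1E_{\epsilon,r_\epsilon(t)}(u)\,dt+R_\epsilon(u),\qquad 0\le R_\epsilon(u)\le4\beta|\Omega|(1-s)\|u\|_{L^2(\Omega)}^2.
\end{equation}
As $\epsilon\to0$ we have $c_\epsilon\to\frac{\sigma_{d-1}}{2d}$ and, for each fixed $t\in(0,1)$,
\begin{equation}\label{dichotomy}
r_\epsilon(t)\to0,\qquad\frac{r_\epsilon(t)}\epsilon\to\begin{cases}0&\hbox{if }t<\lambda,\\+\infty&\hbox{if }t>\lambda.\end{cases}
\end{equation}
\end{lemma}

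\begin{proof}
For $h\ne0$,
\[
\frac1{|h|^{d+2s}}=(d+2s)\int_0^1\frac{\1_{\{|h|<r\}}}{r^{d+2s+1}}\,dr+\min\Big\{1,\frac1{|h|^{d+2s}}\Big\}.
\]
Insert this in \eqref{Feps} with $h=x-y$, and call $R_\epsilon(u)$ the contribution of the last term. That term is at most $1$, which gives the bound on $R_\epsilon(u)$. By Tonelli's theorem the other term contributes
\[
c_\epsilon\int_0^1E_{\epsilon,r}(u)\,2(1-s)r^{1-2s}dr,
\]
and the substitution $t=r^{2(1-s)}$ gives \eqref{superposition}. The limit of $c_\epsilon$ follows from \eqref{kappa}. Finally, \eqref{dichotomy} holds because $r_\epsilon(t)/\epsilon=\big(t/\epsilon^{2(1-s)}\big)^{\frac1{2(1-s)}}$ and the exponent $\frac1{2(1-s)}$ tends to $+\infty$.
\end{proof}

The mollifier suited to these energies is
\[
\eta(z)=\frac1{2\kappa}\max\{1-|z|^2,0\},\qquad\eta_r(h)=r^{-d}\eta\Big(\frac hr\Big).
\]
Its integral is $\frac{\sigma_{d-1}}{2\kappa}\big(\frac1d-\frac1{d+2}\big)=1$. Hence $\eta_r*v_\epsilon\to v$ in $L^2(\R^d)$ whenever $r=r(\epsilon)\to0$ and $v_\epsilon\to v$ in $L^2(\R^d)$.

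\begin{lemma}[A pointwise gradient bound]\label{l:gradient}
Let $v\in L^2(\R^d)$ and $r>0$. Then $\eta_r*v\in H^1(\R^d)$ and, for almost every $x$,
\begin{equation}\label{gradient}
|\nabla(\eta_r*v)(x)|^2\le\frac1{\kappa r^{d+2}}\int_{B_r(x)}|v(y)-v(x)|^2dy.
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta_r$ is Lipschitz, with $\nabla\eta_r(h)=-h\,\1_{\{|h|<r\}}/(\kappa r^{d+2})$. Thus $\eta_r*v\in H^1(\R^d)$ and, since $\int_{B_r(x)}(y-x)\,dy=0$,
\begin{equation}\label{slope}
\nabla(\eta_r*v)(x)=\frac1{\kappa r^{d+2}}\int_{B_r(x)}\big(v(y)-v(x)\big)(y-x)\,dy.
\end{equation}
Take the scalar product with a unit vector $e$ parallel to the left-hand side, and apply the Cauchy--Schwarz inequality. The claim follows because $\int_{B_r(x)}\langle e,y-x\rangle^2dy=\kappa r^{d+2}$ by \eqref{kappa}.
\end{proof}

\subsection{Averaging of the coefficient}
A \emph{cell} is a cube $\epsilon(k+Y)$ with $k\in\Z^d$. For $v\in L^2(\R^d)$, let $M_\epsilon v$ be the function whose constant value on each cell $Q$ is
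\[
\frac1{\epsilon^d}\int_Qm\Big(\frac x\epsilon\Big)v(x)\,dx,\qquad\hbox{where }m(x)=\frac1{\overline a}\int_Ya(x,y)\,dy.
\]
The weight $m$ is $1$-periodic, has mean $1$, and satisfies $0<m\le\beta/\alpha$.

\begin{lemma}[Averaging on pairs of cells]\label{l:jensen}
For every $v\in L^2(\R^d)$ and any two cells $Q$ and $Q'$,
\begin{equation}\label{jensen}
\int_Q\int_{Q'}a\Big(\frac x\epsilon,\frac y\epsilon\Big)|v(y)-v(x)|^2dy\,dx\ge\overline a\int_Q\int_{Q'}|M_\epsilon v(y)-M_\epsilon v(x)|^2dy\,dx.
\end{equation}
Moreover, if $v_\epsilon\to v$ in $L^2(\R^d)$, then $M_\epsilon v_\epsilon\to v$ in $L^2(\R^d)$.
\end{lemma}

\begin{proof}
By periodicity, $a(x/\epsilon,y/\epsilon)/(\overline a\,\epsilon^{2d})$ is a probability density on $Q\times Q'$. Since $a$ is symmetric, both of its marginals have density $\epsilon^{-d}m(\cdot/\epsilon)$. The corresponding mean of $v(y)-v(x)$ is therefore the difference between the values of $M_\epsilon v$ on $Q'$ and on $Q$, and \eqref{jensen} is Jensen's inequality.

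Jensen's inequality also gives $\|M_\epsilon v\|_{L^2}^2\le\frac\beta\alpha\|v\|_{L^2}^2$. If $v\in C_c(\R^d)$, then $M_\epsilon v\to v$ in $L^2(\R^d)$ by uniform continuity. The last assertion follows by linearity and density.
\end{proof}

The next lemma is used only for the upper bound.

\begin{lemma}\label{l:RL}
If $r=r(\epsilon)$ satisfies $r/\epsilon\to+\infty$, then for every $g\in L^1(\R^d\times\R^d)$
\[
\lim_{\epsilon\to0}\iint a\Big(\frac x\epsilon,\frac{x+rz}\epsilon\Big)g(x,z)\,dx\,dz=\overline a\iint g(x,z)\,dx\,dz.
\]
\end{lemma}

\begin{proof}
The function $a$ is a uniform limit of trigonometric polynomials. It is thus enough to show that the integral tends to $0$ when $a(x,y)$ is replaced by $e^{2\pi i(\langle k,x\rangle+\langle l,y\rangle)}$ with $(k,l)\in\Z^{2d}\setminus\{0\}$. The integral is then the Fourier transform of $g$ at the frequency $-\big(\frac{k+l}\epsilon,\frac{rl}\epsilon\big)$. This frequency tends to infinity, through its second component if $l\ne0$ and through its first if $l=0$. The Riemann--Lebesgue lemma concludes the proof.
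\end{proof}

\section{Liminf inequality}\label{s:liminf}
We first treat a single range of interaction.

\begin{proposition}\label{p:liminf}
Let $u_\epsilon\to u$ in $L^2(\Omega)$ and $r=r(\epsilon)\to0$. Then
\[
\liminf_{\epsilon\to0}E_{\epsilon,r}(u_\epsilon)\ge\begin{cases}F_{\rm hom}(u)&\hbox{if }r/\epsilon\to0,\\[1mm]\overline a\,\|\nabla u\|_{L^2(\Omega)}^2&\hbox{if }r/\epsilon\to+\infty,\end{cases}
\]
where both right-hand sides are $+\infty$ if $u\notin H^1(\Omega)$.
\end{proposition}

\begin{proof}
Call the left-hand side $L$; we may assume that it is finite. Extend $u_\epsilon$ and $u$ by zero to $\R^d$. Fix an open set $U$ compactly contained in $\Omega$, and take $\epsilon$ so small that $r<\operatorname{dist}(U,\partial\Omega)$.

\smallskip
\emph{Case $r/\epsilon\to0$.} By \eqref{freeze} and Lemma \ref{l:gradient},
\[
E_{\epsilon,r}(u_\epsilon)\ge(1-o(1))\int_Ub\Big(\frac x\epsilon\Big)|\nabla(\eta_r*u_\epsilon)|^2dx.
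\]
Since $\eta_r*u_\epsilon\to u$ in $L^2$, Theorem \ref{t:local} gives $u\in H^1(U)$ and $\int_U\langle A_{\rm hom}\nabla u,\nabla u\rangle\,dx\le L$.

\smallskip
\emph{Case $r/\epsilon\to+\infty$.} Set $w_\epsilon=M_\epsilon u_\epsilon$ and $\rho=r-2\sqrt d\,\epsilon$, so that $\rho/r\to1$ and $\rho>0$ for small $\epsilon$. Cells have diameter $\sqrt d\,\epsilon$. Hence each product of two cells that meets the set $\{(x,y):x\in U,\ |x-y|<\rho\}$ is contained in $\{(x,y)\in\Omega\times\Omega:|x-y|<r\}$. Summing \eqref{jensen} over these products, and then applying Lemma \ref{l:gradient}, we obtain
\begin{align*}
E_{\epsilon,r}(u_\epsilon)&\ge\frac{\overline a}{\kappa r^{d+2}}\int_U\int_{B_\rho(x)}|w_\epsilon(y)-w_\epsilon(x)|^2dy\,dx\\
&\ge\overline a\,\Big(\frac\rho r\Big)^{d+2}\int_U|\nabla(\eta_\rho*w_\epsilon)|^2dx.
\end{align*}
By Lemma \ref{l:jensen}, $w_\epsilon\to u$ in $L^2$, and so $\eta_\rho*w_\epsilon\to u$ in $L^2$. The lower semicontinuity of the Dirichlet integral gives $u\in H^1(U)$ and $\overline a\int_U|\nabla u|^2dx\le L$.

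\smallskip
In both cases $\int_U|\nabla u|^2dx\le L/\alpha$ for every $U$, so that $u\in H^1(\Omega)$. The claim follows by letting $U$ increase to $\Omega$.
\end{proof}

Now let $u_\epsilon\to u$ in $L^2(\Omega)$. By \eqref{superposition} and Fatou's lemma,
\[
\liminf_{\epsilon\to0}F_\epsilon(u_\epsilon)\ge\frac{\sigma_{d-1}}{2d}\int_0^1\liminf_{\epsilon\to0}E_{\epsilon,r_\epsilon(t)}(u_\epsilon)\,dt.
\]
By \eqref{dichotomy} and Proposition \ref{p:liminf}, the integrand is at least $F_{\rm hom}(u)$ for $t\in(0,\lambda)$ and at least $\overline a\|\nabla u\|_{L^2(\Omega)}^2$ for $t\in(\lambda,1)$. If $u\notin H^1(\Omega)$, it is infinite for all $t\ne\lambda$. Therefore
\[
\liminf_{\epsilon\to0}F_\epsilon(u_\epsilon)\ge G_\lambda(u).
\]

\section{Limsup inequality}\label{s:limsup}
Let $F''$ denote the $\Gamma$-limsup of $F_\epsilon$. We have to show that $F''\le G_\lambda$ on $H^1(\Omega)$. The functional $F''$ is lower semicontinuous in $L^2(\Omega)$ (see \cite[Chapter 6]{DM}), and $G_\lambda$ is continuous in $H^1(\Omega)$. Since $\Omega$ is Lipschitz, the restrictions of functions in $C_c^\infty(\R^d)$ are dense in $H^1(\Omega)$. We may thus assume that $u\in C_c^\infty(\R^d)$. This is the only use of the regularity of $\partial\Omega$.

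Fix $\delta>0$. Mollifying the functions $\chi_i$, and using \eqref{correctors} and $A_{\rm hom}\ge\alpha\,{\rm Id}$, we find smooth $1$-periodic functions $\phi_1,\dots,\phi_d$ such that
\begin{equation}\label{almost}
\int_Yb(y)\Big|\xi+\sum_{i=1}^d\xi_i\nabla\phi_i(y)\Big|^2dy\le(1+\delta)\langle A_{\rm hom}\xi,\xi\rangle\qquad\hbox{for all }\xi\in\R^d.
\end{equation}
As in the local theory \cite{BLP}, we set
\[
u_\epsilon(x)=u(x)+\epsilon\sum_{i=1}^d\phi_i\Big(\frac x\epsilon\Big)\partial_iu(x),\qquad x\in\R^d.
\]
Below, $C$ denotes constants independent of $\epsilon$ and $r$. On the whole of $\R^d$ we have
\[
|u_\epsilon-u|\le C\epsilon,\qquad|\nabla u_\epsilon|\le C,\qquad|\nabla^2u_\epsilon|\le C/\epsilon.
\]
In particular $u_\epsilon\to u$ in $L^2(\Omega)$. For $r>0$, $x\in\R^d$ and $z\in B$, let $D_{\epsilon,r}(x,z)=\frac1r\big(u_\epsilon(x+rz)-u_\epsilon(x)\big)$. The bounds above, together with Taylor's formula for $u_\epsilon$ and for $u$, give
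\begin{equation}\label{taylor}
|D_{\epsilon,r}|\le C,\qquad|D_{\epsilon,r}-\langle\nabla u_\epsilon(x),z\rangle|\le C\,\frac r\epsilon,\qquad|D_{\epsilon,r}-\langle\nabla u(x),z\rangle|\le C\Big(r+\frac\epsilon r\Big).
\end{equation}
Writing $y=x+rz$ and dropping the constraint $y\in\Omega$, we obtain, for all $\epsilon$ and $r$,
\begin{equation}\label{upper}
E_{\epsilon,r}(u_\epsilon)\le\frac1\kappa\int_\Omega\int_Ba\Big(\frac x\epsilon,\frac{x+rz}\epsilon\Big)|D_{\epsilon,r}(x,z)|^2dz\,dx\le C.
\end{equation}
We now let $r=r(\epsilon)\to0$ and distinguish the same two cases as before.

\smallskip
\emph{Case $r/\epsilon\to0$.} Using \eqref{freeze}, the first two bounds in \eqref{taylor}, and \eqref{kappa}, we deduce from \eqref{upper} that
\[
E_{\epsilon,r}(u_\epsilon)\le\int_\Omega b\Big(\frac x\epsilon\Big)|\nabla u_\epsilon|^2dx+o(1).
\]
Here $\nabla u_\epsilon=\nabla u+\sum_i\partial_iu\,\nabla\phi_i(\cdot/\epsilon)+O(\epsilon)$ uniformly. By periodicity and \eqref{almost},
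\[
\limsup_{\epsilon\to0}E_{\epsilon,r}(u_\epsilon)\le\int_\Omega\int_Yb(y)\Big|\nabla u(x)+\sum_{i=1}^d\partial_iu(x)\nabla\phi_i(y)\Big|^2dy\,dx\le(1+\delta)F_{\rm hom}(u).
\]

\emph{Case $r/\epsilon\to+\infty$.} By the last bound in \eqref{taylor}, we may replace $D_{\epsilon,r}$ by $\langle\nabla u(x),z\rangle$ in \eqref{upper} with an error $o(1)$. Lemma \ref{l:RL} and \eqref{kappa} then give
\[
\limsup_{\epsilon\to0}E_{\epsilon,r}(u_\epsilon)\le\frac{\overline a}\kappa\int_\Omega\int_B\langle\nabla u(x),z\rangle^2dz\,dx=\overline a\,\|\nabla u\|_{L^2(\Omega)}^2.
\]

Finally, we apply \eqref{superposition} to $u_\epsilon$. The remainder $R_\epsilon(u_\epsilon)$ tends to $0$, and the integrand is uniformly bounded by \eqref{upper}. The reverse Fatou lemma and \eqref{dichotomy} yield
\begin{align*}
F''(u)\le\limsup_{\epsilon\to0}F_\epsilon(u_\epsilon)&\le\frac{\sigma_{d-1}}{2d}\int_0^1\limsup_{\epsilon\to0}E_{\epsilon,r_\epsilon(t)}(u_\epsilon)\,dt\\
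&\le\frac{\sigma_{d-1}}{2d}\Big(\lambda(1+\delta)F_{\rm hom}(u)+(1-\lambda)\,\overline a\,\|\nabla u\|_{L^2(\Omega)}^2\Big).
\end{align*}
Since $\delta>0$ is arbitrary, $F''(u)\le G_\lambda(u)$, and Theorem \ref{main} is proved.\qed

\end{document}
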